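\documentclass[11pt,letterpaper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\td}{\mathbb{TD}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bxa}{\mathbf{x}^\ast}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bs}{\mathcal{S}}
\newcommand{\bc}{\mathcal{C}}
\newcommand{\bk}{\mathcal{K}}
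\newcommand{\bp}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Volume Bounds for Convex Denoising via Two Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A noisy signal can be estimated by projecting it onto a convex set, and with enough data one may choose a set for which the projection is cheap. Chandrasekaran and Jordan quantified this tradeoff by bounding the risk in terms of the Gaussian squared-complexity of a tangent cone, and bounding that complexity in terms of the volume of the polar cone. The second step is the difficult one, and their proof of it rests on spherical isoperimetry. In this paper we prove it by projecting two vectors, $\bg$ and $\bg+\bh$, onto the cone, where $\bg$ and $\bh$ are independent and standard normal. The only Gaussian facts required are the moment generating function of a normal variable and the independence of $\bg+\bh$ and $\bg-\bh$. No concentration inequality, interpolation, or induction on dimension is involved. We recover the original bound with its constant, and without its restrictions on the dimension.
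\end{abstract}

\textbf{Keywords}: convex relaxation; denoising; statistical dimension; convex geometry

\section*{Introduction}

A larger dataset can make inference faster, because it allows a cruder algorithm to reach the same accuracy. Chandrasekaran and Jordan \cite{CJ} made this principle precise in a denoising model. One observes $n$ independent copies of $\bxa+\sigma\bz$, where $\bz\in\R^p$ is standard normal and $\bxa$ lies in a known set $\bs$. From the sample mean $\bar\by$ and a closed convex set $\bc\supseteq\bs$ one forms the estimator
\begin{equation}
\hat\bx_n(\bc)=\arg\min_{\bx\in\bc}~|\bar\by-\bx|, \label{eq:est}
\end{equation}
where $|\cdot|$ is the Euclidean norm. Enlarging $\bc$ may simplify the computation, and the question is how many samples each choice of $\bc$ requires.

The answer in \cite{CJ} involves the Gaussian squared-complexity $\delta(\bk)$ of a cone $\bk$, which we define in the next section. That paper labels no statement a theorem; we take its main result to be the pair of inequalities
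\begin{align}
\E\,|\hat\bx_n(\bc)-\bxa|^2 &\leq \tfrac{\sigma^2}{n}\,\delta(T_\bc(\bxa)), \label{eq:risk}\\
\delta(\bk) &\leq 20\log\left(\tfrac{1}{4\mu}\right), \label{eq:vol}
\end{align}
which are its Propositions 4 and 9. Here $T_\bc(\bxa)$ is the tangent cone at $\bxa$, and $\mu$ is the normalized volume of the polar of $\bk$. Inequality \eqref{eq:vol} is stated there for $p\geq12$ and $\frac14e^{-p/20}<\mu<\frac{1}{4e^2}$. All four time-data tradeoffs in \cite{CJ} use both inequalities. The first follows in a few lines from an optimality condition, so that nearly all of the work lies in the second.

Our contribution is a short proof of \eqref{eq:vol} from first principles. We show that
\begin{equation*}
\delta(\bk)\leq(6+4\sqrt2)\log(1/\mu)
\end{equation*}
for every $p$ and every $\mu>0$, and this implies \eqref{eq:vol} whenever $\mu\leq\frac{1}{4e^2}$. The idea is to condition on the event that $\bh$ falls in the polar cone. On that event a long projection of $\bg$ onto $\bk$ forces one of two normal random variables to be large, and an event of probability $\mu$ can shift a standard normal variable by at most $\sqrt{2\log(1/\mu)}$ on average. To keep the account self-contained we also prove \eqref{eq:risk}, its robust variant, and the corollaries on sample size.

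\paragraph{Related work} A volume bound for the Gaussian width of a cone was obtained through isoperimetry by Chandrasekaran, Recht, Parrilo and Willsky \cite[Theorem 3.9]{CRPW}. The proof of \eqref{eq:vol} in \cite{CJ} adapts theirs: it reduces to a spherical cap, estimates the angle of the cap, and bounds a sequence of trigonometric integrals. Quicker deductions, with better constants than ours, are available once a general theorem is granted. Gaussian concentration \cite{Led}, combined with the comparison between width and statistical dimension in \cite[Proposition 10.2]{ALMT}, gives $\delta(\bk)\leq2\log(1/\mu)+1$. Maurey's inequality \cite{Mau}, which comes from the Pr\'ekopa--Leindler inequality, gives $4\log(1/\mu)$. Talagrand's transportation inequality \cite{Tal} gives $2\log(1/\mu)$, as does a limiting case of the exponential moment bound for conic intrinsic volumes of McCoy and Tropp \cite[Theorem 4.8]{MT}. Most recently, Kabluchko \cite[Corollary 1.5]{Kab} showed that circular cones maximize $\mu$ for a given $\delta(\bk)$, as a consequence of a convex order theorem based on the spherical Alexandrov--Fenchel inequalities. In each of these routes the difficulty resides in the general theorem, and we use none of them.

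The closest antecedent of our method is the Maurey--Pisier proof of Gaussian concentration \cite{Pis}. That proof smooths a Lipschitz function, differentiates it along the arc $\bg\cos\theta+\bh\sin\theta$, and integrates, using the independence of position and velocity at every angle. Our observation is that for cones the midpoint of the arc is enough. The smoothing, the derivative and the integral all disappear, and the second moment $\delta(\bk)$ is bounded directly. The use of a single rotation by $\pi/4$ goes back to Fernique \cite{Fer}, who applied it to upper tails of Gaussian norms. Lemma~\ref{lem:shift} below is a standard Chernoff--Jensen estimate, and the exponential in its proof is familiar from the theory of self-normalized processes \cite{DKL}. Our proofs of \eqref{eq:risk} and of the two corollaries follow those in \cite{CJ}.

\paragraph{Paper outline} We begin by recording two properties of the projection onto a cone. We then prove \eqref{eq:risk} and \eqref{eq:vol}, apply them to the polytopes that arise in \cite{CJ}, and close with two questions. The Supplementary Information treats two variants on which the main argument does not depend.

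\section*{Cones and Projections}

Throughout, cones contain the origin and $B$ is the Euclidean unit ball of $\R^p$. The \emph{tangent cone} $T_\bc(\bx)$ at $\bx\in\bc$ is the conic hull of $\bc-\bx$. The \emph{polar} of a cone $\bk$ is
\begin{equation*}
\bk^\ast=\{\bh\in\R^p ~:~ \ip{\bd}{\bh}\leq0 \text{ for all } \bd\in\bk\}.
\end{equation*}
The \emph{normalized volume} of $\bk^\ast$ is the fraction of the unit sphere that it covers. By rotation invariance, this is the probability that a standard normal vector lies in $\bk^\ast$.

\begin{definition}
The \emph{Gaussian squared-complexity} of a cone $\bk\subseteq\R^p$ is
\begin{equation*}
\delta(\bk)=\E\Big[\Big(\sup_{\bd\in\bk\cap B}\ip{\bd}{\bg}\Big)^2\Big],\qquad \bg\sim\mathcal N(0,I).
\end{equation*}
\end{definition}

This quantity is written $g(\bk\cap B^p_{\ell_2})$ in \cite{CJ}, and for a closed convex cone it is the statistical dimension of \cite{ALMT}.\footnote{The definition printed in \cite{CJ} has the square inside the supremum, while Corollary 6 of that paper and its proof of \eqref{eq:vol} have it outside, as we do. The Supplementary Information shows that our bounds hold with the same constants under either convention.}

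The nearest point $\Pi\bx$ to $\bx$ in a nonempty closed convex set depends continuously on $\bx$, and it satisfies the optimality condition
\begin{equation}
\ip{\bx-\Pi\bx}{\ba-\Pi\bx}\leq0\qquad\text{for all $\ba$ in the set}. \label{eq:opt}
\end{equation}
When the set is a closed convex cone $\bk$, we may substitute $\ba=0$, $\ba=2\Pi\bx$, and $\ba=\Pi\bx+\bd$ with $\bd\in\bk$. This yields
\begin{equation}
|\Pi\bx|^2=\ip{\Pi\bx}{\bx},\qquad\quad \ip{\bd}{\bx}\leq\ip{\bd}{\Pi\bx}\leq|\bd|\,|\Pi\bx|\quad\text{for all }\bd\in\bk. \label{eq:proj}
\end{equation}
In particular $|\Pi\bx|=\sup_{\bd\in\bk\cap B}\ip{\bd}{\bx}\leq|\bx|$, and so $\delta(\bk)=\E\,|\Pi\bg|^2$. We need no geometry beyond this.

\section*{Estimation via Projection}

\subsection*{Risk of the Projection Estimator}

We write $\bar\by=\bxa+\tau\bz$, where $\tau=\sigma/\sqrt n$ and $\bz$ is standard normal.

\begin{proposition}\label{prop:risk}
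If $\bc$ is closed and convex and $\bxa\in\bc$, then \eqref{eq:risk} holds.
\end{proposition}

\noindent\textbf{Proof}: The error $\be=\hat\bx_n(\bc)-\bxa$ belongs to $T_\bc(\bxa)$. Condition \eqref{eq:opt} with $\bx=\bar\by$ and $\ba=\bxa$ gives
\begin{equation*}
|\be|^2\leq\tau\ip{\be}{\bz}\leq\tau\,|\be|\sup_{\bd\in T_\bc(\bxa)\cap B}\ip{\bd}{\bz}.
\end{equation*}
Hence $|\be|$ is at most $\tau$ times the supremum. Square and take expectations. $\square$

\medskip
The next statement, Proposition 5 of \cite{CJ}, allows $\bxa$ to lie outside $\bc$ and discounts directions in which $\bc$ is small. Its short proof appears in the Supplementary Information.

\begin{proposition}\label{prop:robust}
Let $\bc$ be closed and let $\tilde\bx\in\bc$. Suppose that $\bc-\tilde\bx=Q_1+Q_2$, where $Q_1$ and $Q_2$ lie in orthogonal subspaces and $Q_2\subseteq\alpha B$ with $\alpha\geq0$. Then for every $\bxa\in\R^p$,
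\begin{equation*}
\E\,|\hat\bx_n(\bc)-\bxa|^2\leq6\left[\tfrac{\sigma^2}{n}\,\delta(\mathrm{cone}(Q_1))+|\bxa-\tilde\bx|^2+\alpha^2\right].
\end{equation*}
\end{proposition}

\subsection*{Bounding Gaussian Squared-Complexity by Volume}

For an event $A$ of positive probability, let $\E_A$ denote expectation conditional on $A$. For a random vector $\bw$ put $\|\bw\|_A=(\E_A|\bw|^2)^{1/2}$. The following lemma limits the correlation that conditioning can create between independent vectors. The event is arbitrary, and may depend on both of them.

\begin{lemma}\label{lem:shift}
Let $\bw$ be a square-integrable random vector, let $\bxi\sim\mathcal N(0,s^2I)$ with $s>0$ be independent of $\bw$, and let $A$ be an event of probability $\mu>0$. Then
\begin{equation*}
\E_A\ip{\bw}{\bxi}\leq s\sqrt{2\log(1/\mu)}\;\|\bw\|_A.
\end{equation*}
\end{lemma}

\noindent\textbf{Proof}: For $\lambda>0$ let $X=\lambda\ip{\bw}{\bxi}-\frac12\lambda^2s^2|\bw|^2$. Integrating first over $\bxi$ shows that $\E e^X=1$. By Jensen's inequality $1\geq\mu\,\E_Ae^X\geq\mu\exp(\E_AX)$, that is,
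\begin{equation*}
\E_A\ip{\bw}{\bxi}\leq\frac{\log(1/\mu)}{\lambda}+\frac{\lambda s^2}{2}\|\bw\|_A^2.
\end{equation*}
Take the infimum over $\lambda$. $\square$

\medskip
We now come to the main result.

\begin{proposition}\label{prop:vol}
Let $\bk\subseteq\R^p$ be a cone whose polar has normalized volume $\mu>0$. Then
\begin{equation*}
\delta(\bk)\leq(6+4\sqrt2)\log(1/\mu).
\end{equation*}
If $\mu\leq\frac{1}{4e^2}$, the right-hand side is at most $20\log\big(\frac{1}{4\mu}\big)$.
\end{proposition}

\noindent\textbf{Proof}: We may assume that $\bk$ is closed and convex, since passing to the closed convex hull preserves the polar and cannot decrease $\delta$. Let $\bg,\bh$ be independent standard normal vectors, and set
\begin{equation*}
\bu=\Pi\bg,\qquad \bv=\Pi(\bg+\bh),\qquad A=\{\bh\in\bk^\ast\},\qquad r=\sqrt{2\log(1/\mu)}.
\end{equation*}
The event $A$ has probability $\mu$. On $A$ we have $\ip{\bv}{\bh}\leq0$, so \eqref{eq:proj} gives
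\begin{align}
|\bu|^2&=\ip{\bu}{\bg+\bh}+\ip{\bu}{-\bh}\leq|\bu|\,|\bv|+\ip{\bu}{-\bh}, \label{eq:one}\\
|\bv|^2&=\ip{\bv}{\bg+\bh}\leq\ip{\bv}{\bg-\bh}. \label{eq:two}
\end{align}
Before conditioning, $\bu$ is independent of $-\bh\sim\mathcal N(0,I)$. Likewise $\bv$ is independent of $\bg-\bh\sim\mathcal N(0,2I)$, because $\bg+\bh$ and $\bg-\bh$ are jointly normal and uncorrelated. Apply $\E_A$ to both lines. The Cauchy--Schwarz inequality and Lemma~\ref{lem:shift} give
\begin{equation*}
\|\bu\|_A^2\leq\|\bu\|_A\|\bv\|_A+r\,\|\bu\|_A,\qquad\quad\|\bv\|_A^2\leq\sqrt2\,r\,\|\bv\|_A.
\end{equation*}
These norms are finite, and therefore $\|\bu\|_A\leq\|\bv\|_A+r\leq(1+\sqrt2)\,r$. As $\bu$ is independent of $A$,
\begin{equation*}
\delta(\bk)=\|\bu\|_A^2\leq(1+\sqrt2)^2r^2=(6+4\sqrt2)\log(1/\mu).
\end{equation*}
Finally, if $L=\log\big(\frac1{4\mu}\big)\geq2$ then $\log(1/\mu)=L+\log4\leq1.7L$, and $1.7\,(6+4\sqrt2)<1.7\cdot11.7<20$. $\square$

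\medskip
Thus \eqref{eq:vol} holds without the hypotheses $p\geq12$ and $\mu>\frac14e^{-p/20}$. The bound is easiest to apply when symmetry determines $\mu$. Call a polytope \emph{vertex transitive} if the Euclidean isometries preserving it act transitively on its vertices. We obtain Corollary 10 of \cite{CJ} with no upper limit on the number of vertices.

\begin{corollary}\label{cor:sym}
Let $\bx$ be a vertex of a vertex transitive polytope $\bp\subset\R^p$ with $N$ vertices. Then $\delta(T_\bp(\bx))\leq(6+4\sqrt2)\log N$, which is at most $20\log(N/4)$ if $N\geq4e^2$.
\end{corollary}

\noindent\textbf{Proof}: The polar of $T_\bp(\bx)$ consists of the linear functionals whose maximum over $\bp$ is attained at $\bx$. The $N$ such cones cover $\R^p$ and are congruent, so each has normalized volume at least $1/N$. Proposition~\ref{prop:vol} gives the first bound, and the last line of its proof with $L=\log(N/4)$ gives the second. $\square$

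\section*{Time-Data Tradeoffs}

\subsection*{Preliminaries}

In the notation of \cite{CJ}, an estimation problem belongs to $\td(t,n,\epsilon)$ if some procedure attains risk at most $\epsilon$ from $n$ samples in time $t$. Computing \eqref{eq:est} takes $\mathcal O(np)$ operations for the mean, followed by one projection. The sample sizes are supplied by the next statement, whose first part is Corollary 11 of \cite{CJ}.

\begin{corollary}\label{cor:samples}
Let $\bc$ be closed and convex, and let $\bxa\in\bc$. The estimator $\hat\bx_n(\bc)$ has risk at most $1$ if $n\geq\sigma^2\delta(T_\bc(\bxa))$. When $\bc$ is a vertex transitive polytope with $N$ vertices, one of which is $\bxa$, it suffices that $n\geq12\sigma^2\log N$.
\end{corollary}

\noindent\textbf{Proof}: Combine Proposition~\ref{prop:risk} and Corollary~\ref{cor:sym}. $\square$

\medskip
We now go through every use of the volume bound in \cite{CJ}. The signals are $m\times m$ matrices, with $p=m^2$ and $\sigma=1$. Each polytope below is the convex hull of an orbit of a finite group of orthogonal maps. It is therefore vertex transitive, and every point of the orbit is a vertex. The remaining relaxations in \cite{CJ} (the elliptope, and the $\ell_1$ and nuclear norm balls) and the costs of the projections do not involve the volume bound, and we do not rederive those estimates.

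\subsection*{Example 1: Signed Matrices}

The matrices $\ba\ba'$ with $\ba\in\{-1,+1\}^m$ form one orbit under conjugation by diagonal sign matrices. Their convex hull, the cut polytope, has $2^{m-1}$ vertices. Hence $\mathcal O(\sqrt p)$ samples suffice for risk $1$.

\subsection*{Example 2: Variable Ordering and Sparse PCA}

In both problems $\bs$ is the orbit of a fixed matrix $M$ under simultaneous permutations of rows and columns, and $\bc=\mathrm{conv}(\bs)$. For variable ordering $M$ is tridiagonal, and the bound $N\leq m!$ gives $n=\mathcal O(\sqrt p\log p)$. For sparse PCA $M$ is constant on a principal $k\times k$ block and zero elsewhere. Then $N\leq m^k$, which gives $n=\mathcal O(p^{1/4}\log p)$ when $k\sim p^{1/4}$.

\subsection*{Example 3: Matchings}

Let $\bs$ consist of the adjacency matrices of the perfect matchings on $m$ nodes, scaled by $p^{1/4}$. Its convex hull has at most $m!$ vertices. These are also vertices of the scaled hypersimplex, which is the convex hull of an orbit of size $\binom pm\leq p^m$ under all permutations of the entries. For either polytope $\mathcal O(\sqrt p\log p)$ samples suffice. With the projection costs $\mathcal O(p^5)$ and $\mathcal O(p\log p)$ reported in \cite{CJ}, the total runtime falls from $\mathcal O(p^5)$ to $\mathcal O(p^{1.5}\log p)$, while the bound on the sample size changes by a constant factor.

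\subsection*{Some Observations}

The intermediate point $\bg+\bh$ is what makes the proof of Proposition~\ref{prop:vol} work. Polarity applied directly to $\bu$ gives $\ip{\bu}{\bh}\leq0$, which says nothing about the length of $\bu$. Applied to $\bv$, it lets us reverse the sign of $\bh$ in \eqref{eq:two}, and so replace the vector that determines $\bv$ by a vector independent of $\bv$. Inequality \eqref{eq:one} then carries the resulting bound back to $\bu$. Both steps test a Gaussian vector in a single direction, which explains why the dimension never appears.

\section*{Conclusions}

We have shown that the volume bound behind the time-data tradeoffs of \cite{CJ} follows from two pointwise inequalities for projections and two applications of one scalar estimate. We mention two questions that the argument leaves open.

\paragraph{The constant} Our constant $6+4\sqrt2$ is small enough to recover \eqref{eq:vol} on its whole range, but it exceeds the constant $2$ that follows from \cite{Tal,MT}. We do not know whether a comparison of finitely many projections can attain that value.

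\paragraph{Other noise distributions} The proof of Proposition~\ref{prop:risk} is deterministic up to its last step, and Lemma~\ref{lem:shift} needs only a subgaussian moment bound. Normality is essential only for the independence of $\bg+\bh$ and $\bg-\bh$. It would be interesting to identify the noise distributions for which $\bg-\bh$ remains subgaussian conditionally on $\bg+\bh$.

\newpage

\section*{Supplementary Information}

\subsection*{Proof of Proposition~\ref{prop:robust}}

Write $\hat\bx_n(\bc)=\tilde\bx+\bq_1+\bq_2$ with $\bq_i\in Q_i$, and set
\begin{equation*}
\bb=\bxa-\tilde\bx,\qquad S=\tau\sup_{\bd\in\mathrm{cone}(Q_1)\cap B}\ip{\bd}{\bz}\geq0.
\end{equation*}
Since $0\in Q_1+Q_2$ and the two sets are orthogonal, we have $0\in Q_1$. Thus $\tilde\bx+\bq_2$ lies in $\bc$, and it is no closer to $\bar\by=\tilde\bx+\bb+\tau\bz$ than $\hat\bx_n(\bc)$ is. Expanding the squared distances gives $|\bq_1|^2\leq2\ip{\bq_1}{\bb+\tau\bz}$. Consequently
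\begin{equation*}
|\bq_1-\bb|^2-|\bb|^2\leq2\tau\ip{\bq_1}{\bz}\leq2S\,|\bq_1|\leq2S\big(|\bq_1-\bb|+|\bb|\big),
\end{equation*}
so that $|\bq_1-\bb|\leq|\bb|+2S$. By the triangle and Cauchy--Schwarz inequalities,
\begin{equation*}
|\hat\bx_n(\bc)-\bxa|^2\leq(2S+|\bb|+\alpha)^2\leq6\,(S^2+|\bb|^2+\alpha^2).
\end{equation*}
It remains to note that $\E S^2=\frac{\sigma^2}{n}\delta(\mathrm{cone}(Q_1))$. $\square$

\subsection*{Proof of Proposition~\ref{prop:vol} with the Square Inside the Supremum}

Let $\bar\delta(\bk)=\E\sup_{\bd\in\bk\cap B}\ip{\bd}{\bg}^2$. Since $\bar\delta\geq\delta$, Propositions~\ref{prop:risk} and~\ref{prop:robust} remain true for $\bar\delta$. We check that Proposition~\ref{prop:vol} does too, and the corollaries then follow as before.

Again assume that $\bk$ is closed and convex, and keep the notation $\bg,\bh,A,r$. Let $\bu$ be the longer of $\Pi\bg$ and $\Pi(-\bg)$, taking the first in case of a tie. Then $\bu$ is a function of $\bg$, and $\bar\delta(\bk)=\|\bu\|_A^2$. Put $\bv_\pm=\Pi(\pm\bg+\bh)$ and $V=\max(|\bv_+|,|\bv_-|)$. As in \eqref{eq:one} we have $|\bu|^2\leq|\bu|\,V+\ip{\bu}{-\bh}$, and Lemma~\ref{lem:shift} gives $\|\bu\|_A\leq(\E_AV^2)^{1/2}+r$. It therefore suffices to prove that $\E_AV^2\leq2r^2$.

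As in \eqref{eq:two}, on $A$ we have $|\bv_\pm|^2\leq\ip{\bv_\pm}{\pm\bg-\bh}$. Condition on a value of $\pm\bg+\bh$ for which $\bv_\pm\neq0$. The event $A$ then requires an $\mathcal N(0,2)$ variable to be at least $|\bv_\pm|$, which has probability at most $\frac12e^{-|\bv_\pm|^2/4}$. Moreover $\bv_\pm=0$ exactly when $\pm\bg+\bh\in\bk^\ast$, an event of probability $\mu$. Hence
\begin{equation*}
\E\big[e^{|\bv_\pm|^2/4}\,\mathbf 1_{A\cap\{\bv_\pm\neq0\}}\big]\leq\tfrac12\,\Prob(\bv_\pm\neq0)=\tfrac12(1-\mu).
\end{equation*}
Since $e^{V^2/4}\leq1+\sum_\pm e^{|\bv_\pm|^2/4}\mathbf 1_{\{\bv_\pm\neq0\}}$, we conclude that $\mu\,\E_Ae^{V^2/4}\leq\mu+(1-\mu)=1$. Jensen's inequality now gives $\E_AV^2\leq4\log(1/\mu)=2r^2$. $\square$

\end{document}
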